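\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FL}{\ensuremath{\mathrm{FL}_{ew}}}
\newcommand{\LL}{\ensuremath{\mathrm{L}}}
\newcommand{\QL}{\ensuremath{\mathrm{QL}}}
\newcommand{\Luk}{\textup{\L}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sneg}{\mathord{\sim}}
\newcommand{\wdash}{\mathbin{\rhd}}

\title{How Much Contraction Is Necessary for Rosser's Theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the extensions of affine logic \FL\ in which Robinson's arithmetic $Q$, with its usual axioms and with identity treated as a congruence, is a Rosser theory. If the logic has the reductio rule $\f^n\to\neg\f^n\wdash\neg\f^n$ for some $n$, then $Q$ separates any two disjoint recursively enumerable sets and is essentially undecidable. In every other extension, $Q$ represents only the finite and the cofinite sets. We also show that the G\"odel--Rosser theorem itself can fail: in affine logic, even with double negation and distribution added, $Q$ has a consistent, complete and decidable extension. In \L ukasiewicz logic it has a model in which the truth values of all sentences are uniformly computable.
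\end{abstract}

\section{Introduction}

Rosser (1936) showed that no consistent extension of Peano arithmetic is decidable. Seven axioms are enough for this conclusion (Tarski et al.\ (1953)), namely those of Robinson's arithmetic $Q$:
\begin{center}
\begin{tabular}{ll@{\qquad\quad}ll}
$(Q1)$ & $S(x)\neq\num0$ & $(Q4)$ & $x+\num0=x$\\
$(Q2)$ & $S(x)=S(y)\to x=y$ & $(Q5)$ & $x+S(y)=S(x+y)$\\
$(Q3)$ & $x\neq\num0\to(\exists y)(x=S(y))$ & $(Q6)$ & $x\cdot\num0=\num0$\\
&& $(Q7)$ & $x\cdot S(y)=x\cdot y+x$
\end{tabular}
\end{center}
In the form given to it by Kleene (1950), the proof rests on one fact. $Q$ is a \emph{Rosser theory}: for any two disjoint recursively enumerable (r.e.) sets, some formula is provable of the members of the first and refutable of the members of the second.

Earlier work suggests that this fact hardly depends on the logic. It holds intuitionistically (Kleene (1952)), and Dunn (1979) found that a relevant version of $Q$ collapses into the classical one. H\'ajek (2007, 2011) proved essential undecidability for a relational variant of $Q$ in fuzzy logic. Badia, Cintula, H\'ajek and Tedder (2020), whose paper is our starting point, asked which logical principles the argument really requires, and carried it out in a very weak substructural logic.

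These results for logics without contraction put some classical logic back by other means. H\'ajek assumes excluded middle for equations. Badia et al.\ assume it for equations or for the formulas $x\leq\num n$, and one of their identity axioms implies contraction for equations (see Remark~\ref{r:identity}). The studies of contraction-free arithmetic by Restall (1994) and Ghosh (2024) assume induction. Beklemishev and Shamkanov (2016) isolated the role of contraction in the \emph{second} incompleteness theorem, but we know of no corresponding lower bound for the first.

Here we take $(Q1)$--$(Q7)$ as they stand and require of identity only that it be a congruence. The propositional logic then matters a great deal. Write $\f^n$ for the fusion of $n$ copies of $\f$, and consider the following weak form of contraction:
\[
(\mathrm{red}_n)\qquad \f^n\to\neg\f^n\ \wdash\ \neg\f^n .
\]
We prove three things.
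\begin{itemize}
\item \emph{The exact threshold} (Theorem~\ref{t:main}). In any consistent extension of \FL, $Q$ is a Rosser theory if and only if $(\mathrm{red}_n)$ is derivable for some $n$. Below this threshold $Q$ cannot even represent the set of even numbers.
\item \emph{Computable truth degrees} (Theorem~\ref{t:luk}). In \L ukasiewicz logic, $Q$ has a $[0,1]$-valued model in which the value of every sentence can be computed to any desired precision.
\item \emph{The failure of the G\"odel--Rosser theorem} (Theorem~\ref{t:complete}). In \FL, even with double negation and distribution, $Q$ has a consistent and decidable extension which proves or refutes every sentence. The same then holds in all weaker logics, including linear logic without exponentials and the relevant logic RW.
\end{itemize}

Section~\ref{s:logic} fixes the setting. In Section~\ref{s:horn} we show that a Horn fragment of $Q$ is a Rosser theory in classical logic, and in Section~\ref{s:suff} we transfer this result to all logics with $(\mathrm{red}_n)$. Section~\ref{s:models} constructs models of $Q$ which lie close to structures definable in the real field. These yield the converse and the result on \L ukasiewicz logic in Section~\ref{s:main}. The complete decidable extension is built in Section~\ref{s:complete}.

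\section{The logics and the Rosser property}\label{s:logic}

Our connectives are $\otimes,\to,\wedge,\vee,\bot,\top$. We put $\neg\f:=\f\to\bot$ and $\f\leftrightarrow\p:=(\f\to\p)\wedge(\p\to\f)$. Powers of formulas and of truth values refer to $\otimes$, and $\neg\f^n$ means $\neg(\f^n)$.

An \emph{\FL-algebra} is a lattice with bounds $0$ and $1$, together with a commutative monoid operation $\otimes$ with unit $1$ and an operation $\to$ such that $a\otimes b\leq c$ iff $a\leq b\to c$. The logic \FL, or intuitionistic affine logic, is the consequence relation that preserves the value $1$ in these algebras; see Galatos et al.\ (2007). An \emph{extension} \LL\ of \FL\ is obtained by adding any set of axiom and finitary rule schemata in the same language. It is \emph{consistent} if it does not prove $\bot$. An \emph{\LL-algebra} is an \FL-algebra validating these schemata. By the Lindenbaum construction, \LL\ is complete with respect to \LL-algebras. We write \Luk\ for \L ukasiewicz logic and $[0,1]_{\Luk}$ for its standard algebra, in which $a\otimes b=\max(0,a+b-1)$ and $a\leftrightarrow b=1-|a-b|$.

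The first-order logic \QL\ has all instances of the axioms and rules of \LL, and the following ones, where $t$ is substitutable for $x$ and $x$ is not free in $\chi$:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
($\forall$ins) & $(\forall x)\f(x)\to\f(t)$ & (id) & $x=x$\\
($\exists$intro) & $\f(t)\to(\exists x)\f(x)$ & (com) & $x=y\to y=x$\\
($\forall$intro) & $\chi\to\p\wdash\chi\to(\forall x)\p$ & (trans) & $x=y\to(y=z\to x=z)$\\
($\exists$elim) & $\p\to\chi\wdash(\exists x)\p\to\chi$ & (cong) & $x=y\to t(x)=t(y)$
\end{tabular}
\end{center}
The predicate language is $\num0,S,+,\cdot,=$, and $\num n$ is the $n$th numeral. By $Q^+$ we mean $Q$ together with the equations defining commutative semirings with zero $\num0$ and unit $\num1$. Substituting $\bot$ and $\top$ for variables shows that every consistent \LL\ is contained in classical logic, so $Q^+$ does not prove $\bot$ in \QL.

\begin{remark}\label{r:identity}
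These are the quantifier and identity principles of Badia et al.\ (2020) with one omission, the schema $x=y\to(\f(x)\to\f(y))$ for arbitrary $\f$. Taking $\f(z)$ to be $(x=z)^2$ turns that schema into $x=y\to(x=y)^2$. This is an instance of contraction, and in \Luk\ it is equivalent to $x=y\vee x\neq y$. Congruence axioms are the usual treatment of identity in the absence of contraction (see H\'ajek (1998), Section~5.6), and they yield the \emph{rule} $x=y,\f(x)\wdash\f(y)$ for every $\f$. Our positive results use (cong) only for one argument of one function symbol at a time, while our models satisfy it for all terms.
\end{remark}

A \emph{structure} over an \LL-algebra $\mathbf A$ is a set $M$ with operations $\num0,S,+,\cdot$ and a map $E\colon M^2\to A$ interpreting identity. Values $\|\f\|_M$ are computed in $\mathbf A$, with infima and suprema for the quantifiers. These exist in all our structures, because either $\mathbf A$ is complete or each formula takes only finitely many values. A formula is \emph{valid} if its value is always $1$. The valid formulas are closed under \QL.

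\begin{definition}
Let $T$ be a theory, that is, a set of formulas, and let a logic be fixed.
\begin{itemize}
\item A formula $\f(x)$ \emph{separates} $X\subseteq\N$ from $Y\subseteq\N$ in $T$ if $T\vdash\f(\num j)$ for all $j\in X$ and $T\vdash\neg\f(\num j)$ for all $j\in Y$. It \emph{represents} $X$ if it separates $X$ from $\N\setminus X$.
\item $T$ is \emph{Rosser} if any two disjoint r.e.\ sets are separated by a formula. It is \emph{weakly Rosser} if this holds with an arbitrary recursive sequence of sentences $\f_j$ in place of $\f(\num j)$.\footnote{The first notion is the one of Smullyan (1961). Badia et al.\ (2020) define the second, and establish the first for their theory. We place no bound on the complexity of the formulas.}
\item $T$ is \emph{consistent} if $T\nvdash\bot$, \emph{complete} if $T\vdash\sigma$ or $T\vdash\neg\sigma$ for each sentence $\sigma$, and \emph{decidable} if its set of consequences is recursive.
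\item $T$ is \emph{essentially undecidable} if it is consistent and has no consistent decidable extension.
\end{itemize}
\end{definition}

\begin{prop}[Kleene (1950); see Badia et al.\ (2020), Section 2]\label{p:kleene}
A consistent weakly Rosser theory is essentially undecidable.
\end{prop}

Indeed, a consistent decidable extension would give a recursive separation of two recursively inseparable r.e.\ sets. We shall also need two reformulations of $(\mathrm{red}_n)$, where always $n\geq1$.

\begin{lem}\label{l:red}
Over \FL, the rule $(\mathrm{red}_n)$ yields $\neg\f^k\wdash\neg\f^n$ for every $k$, and it is interderivable with the axiom $\neg(\f\wedge\neg\f^{2n})^n$.
\end{lem}

\begin{proof}
The premise of $(\mathrm{red}_n)$ is equivalent to $\neg\f^{2n}$. Applying the rule to $\f^{2^i}$ therefore leads from $\neg\f^{2^{i+1}n}$ to $\neg\f^{2^in}$. By weakening, $\neg\f^k$ implies $\neg\f^{2^in}$ for large $i$, and the first claim follows.

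Let $\p=\f\wedge\neg\f^{2n}$. Then \FL\ proves $\neg\p^{2n+1}$, so the rule gives $\neg\p^n$. Conversely, from $\neg\f^{2n}$ we derive $\f\to\p$, and then $\neg\p^n$ gives $\neg\f^n$.
\end{proof}

\section{A weaker arithmetic}\label{s:horn}

The logic in this section is classical. Let $H$ be the Horn theory obtained from $Q$ by replacing $(Q3)$ with
\[
(H3)\qquad x\cdot y=S(z)\to(\exists u)(y=S(u)).
\]
The usual proof that $Q$ is Rosser is not available for $H$, since elements below a numeral need not be numerals: consider the model $\N\times\N$. We shall show instead that bounded solutions of equations can be converted into standard ones. The first step adapts the method of definable cuts due to Solovay and Nelson (see Nelson (1986)).

\begin{lem}\label{l:semiring}
There is a formula $G(x)$ which in every model $M$ of $H$ defines a commutative semiring $P$, with the operations of $M$, zero $\num0$ and unit $\num1$, such that $u+x\in P$ and $x\in P$ imply $u\in P$.
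\end{lem}

\begin{proof}
Write $0,1$ for $\num0,\num1$, so that $x+1=S(x)$. Call $X\subseteq M$ \emph{additive} if $0,1\in X$ and, for all $x\in X$ and $u\in M$, we have $u\in X$ iff $u+x\in X$. We define a descending sequence of additive sets by formulas independent of $M$.

Let $P_0$ consist of those $x$ such that for all $y,z$:
\begin{align*}
&(y+z)+x=y+(z+x), && y+x=z+x\ \Rightarrow\ y=z,\\
&0+x=x, && S(y)+x=S(y+x).
\end{align*}
It contains $0$ and $1$ by $(Q2)$, $(Q4)$ and $(Q5)$. Let $x\in P_0$. By the first and last conditions for $x$, each equation involving $u+x$ in the four conditions for $u+x$ results from the corresponding equation for $u$ by adding $x$ on the right of both sides. Since $x$ can be cancelled, $P_0$ is additive.

Let $P_1=\{x\in P_0\mid x+y=y+x\text{ for all }y\in P_0\}$. It contains $0$, and it contains $1$ because $1+y=S(0+y)=S(y)$ for $y\in P_0$. For $x\in P_1$ and $u,y\in P_0$ we have $(u+x)+y=(u+y)+x$ and $y+(u+x)=(y+u)+x$. So $P_1$ is additive, and it is a cancellative commutative monoid.

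Let $P_2$ consist of those $y\in P_1$ such that, for all $x\in P_1$ and $u\in M$,
\[
xy\in P_1\qquad\text{and}\qquad x(u+y)=xu+xy.
\]
It contains $0$ and $1$ by $(Q6)$, $(Q7)$ and $x1=0+x=x$. Let $y\in P_2$ and $v,x\in P_1$. Then $x(v+y)=xv+xy$, so $xv\in P_1$ iff $x(v+y)\in P_1$. Moreover
\[
x(u+(v+y))=x(u+v)+xy,\qquad xu+x(v+y)=(xu+xv)+xy .
\]
Since $xy$ can be cancelled, $P_2$ is additive.

The remaining steps use the following observation. Let $X,Y\subseteq P_1$ be additive and let $f,g\colon X\to P_1$ preserve $+$, and hence $0$. If $f(1)=g(1)$, then $\{x\mid f(x)=g(x)\}$ is additive. If $f(1)\in Y$, then $f^{-1}[Y]$ is additive. Intersections of additive sets are additive as well. Thus the following sets are additive:
\begin{align*}
P_3&=\{y\in P_2\mid 1y=y\text{ and }(x+x')y=xy+x'y\text{ for all }x,x'\in P_1\},\\
P_4&=\{z\in P_3\mid yz\in P_3\text{ for all }y\in P_3\},\\
P_5&=\{z\in P_4\mid (xy)z=x(yz)\text{ for all }x\in P_1,\ y\in P_3\},\\
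P&=\{z\in P_5\mid yz=zy\text{ for all }y\in P_5\}.
\end{align*}
For $z,z'\in P_5$, $y\in P_3$ and $x\in P_1$ we have $zz'\in P_3$, $y(zz')=(yz)z'\in P_3$, and
\[
(xy)(zz')=((xy)z)z'=(x(yz))z'=x((yz)z')=x(y(zz')).
\]
So $P_5$ is closed under multiplication and is a semiring. Its centre $P$ is as required.
\end{proof}

The \emph{height} $|x|\in\N\cup\{\infty\}$ of $x\in M$ is the supremum of those $k$ for which $x=u+\num k$ for some $u\in M$. We write $\Sigma\vec a$ for the sum of the entries of a tuple $\vec a$.

\begin{lem}\label{l:dioph}
Let $M\models H$ and let $p(\vec y),q(\vec y)$ be terms. If $p(\vec a)=q(\vec a)$ for a tuple $\vec a$ from $P$ with $|\Sigma\vec a|<\infty$, then $p=q$ has a solution in $\N$.
\end{lem}

\begin{proof}
We have $|\num0|=0$ by $(Q1)$ and $|x+\num k|=|x|+k$ by $(Q2)$. If $x\in P$ and $x=u+\num k$, then $u\in P$; hence $|x|\leq|x+y|$ for $x,y\in P$. By $(H3)$, $|y|=0$ implies $|xy|=0$.

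An \emph{ideal} is a subset of $P$ which contains $\num0$ and is closed under addition and under multiplication by elements of $P$. Write $\Sigma\vec a=s+\num k$ with $s\in P$ and $|s|=0$. All elements of the ideal $Ps$ have height $0$. By Zorn's lemma, $Ps$ is contained in an ideal $I$ which is maximal with this property. Then for $v\in P$:
\begin{equation}\label{e:max}
\text{if $|v+u|=0$ for all $u\in I$, then $v\in I$.}
\end{equation}
Indeed, the ideal generated by $I$ and $v$ consists of the elements $xv+u$ with $x\in P$ and $u\in I$, and $|xv+u|\leq|(x+\num1)(v+u)|=0$.

For each entry $a_i$ and each $u\in I$ we have $|a_i+u|\leq|s+u+\num k|=k$. Choose $u_i\in I$ so that $j_i=|a_i+u_i|$ is as large as possible, and write $a_i+u_i=v_i+\num{j_i}$ with $v_i\in P$. For every $u\in I$,
\[
|v_i+u|+j_i=|a_i+u_i+u|\leq j_i,
\]
so $v_i\in I$ by \eqref{e:max}.

Put $x\equiv y$ if $x+u=y+v$ for some $u,v\in I$. This is a congruence of the semiring $P$, and we have just shown that $a_i\equiv\num{j_i}$. Hence $\num{p(\vec j)}+u=\num{q(\vec j)}+v$ for some $u,v\in I$. Taking heights gives $p(\vec j)=q(\vec j)$.
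\end{proof}

\begin{thm}\label{t:horn}
$H$ is Rosser in classical logic.
\end{thm}

\begin{proof}
Let $X,Y$ be disjoint r.e.\ sets. By the Davis--Putnam--Robinson--Matiyasevich theorem (see Matiyasevich (1993)) there are equations $\alpha(x,\vec y)$ and $\beta(x,\vec z)$ between terms such that $j\in X$ iff $\alpha(\num j,\vec y)$ is solvable in $\N$, and $j\in Y$ iff $\beta(\num j,\vec z)$ is. Let $\rho(x)$ be
\[
(\exists\vec y)\Bigl(G(\vec y)\wedge\alpha(x,\vec y)\wedge\neg(\exists\vec z)(\exists w)\bigl(G(\vec z)\wedge\beta(x,\vec z)\wedge w+\Sigma\vec z=\Sigma\vec y\,\bigr)\Bigr),
\]
where $G(\vec y)$ is the conjunction of the $G(y_i)$. We argue in an arbitrary model of $H$.

Let $j\in X$, and take for $\vec y$ a solution in numerals. If there were $\vec z$ and $w$ as described, then $(Q5)$ would give $|\Sigma\vec z|\leq|\Sigma\vec y|<\infty$, and Lemma~\ref{l:dioph} would give $j\in Y$. So $\rho(\num j)$ holds.

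Let $j\in Y$, and take for $\vec z$ a solution in numerals. Since $j\notin X$, Lemma~\ref{l:dioph} shows that $|\Sigma\vec y|=\infty$ for every solution $\vec y$ of $\alpha(\num j,\vec y)$ in $P$. Thus $\Sigma\vec y=w+\Sigma\vec z$ for some $w$, and $\rho(\num j)$ fails. The completeness theorem finishes the proof.
\end{proof}

\section{Reductio suffices}\label{s:suff}

Fix $n$, let $\LL_n$ be \FL\ with the axiom of Lemma~\ref{l:red}, and put $\sneg\f:=\neg\f^n$. In this section $\vdash$ refers to $\QL_n$. Since $\LL_n$ is an axiomatic extension, the usual induction on proofs gives the local deduction theorem: if $\sigma$ is a sentence and $T\cup\{\sigma\}\vdash\p$, then $T\vdash\sigma^k\to\p$ for some $k$.

\begin{lem}\label{l:IL}
Let $T$ be a theory, possibly with additional constants.\footnote{Part (1) is an \emph{inconsistency lemma} in the sense of Raftery (2013). See L\'avi\v cka and P\v renosil (2021) for the connection between such lemmas and Glivenko theorems.}
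\begin{enumerate}
\item[(1)] For a sentence $\sigma$, the theory $T\cup\{\sigma\}$ is inconsistent iff $T\vdash\sneg\sigma$.
\item[(2)] If $T\vdash\sneg\f(x)$, then $T\vdash\sneg(\exists x)\f(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the local deduction theorem and Lemma~\ref{l:red}.

For (2), take fresh variables $x_1,\dots,x_n$ and let $\delta=\f(x_1)\vee\dots\vee\f(x_n)$. Fusion distributes over disjunction, and any fusion of $n^2$ of the disjuncts contains one of them at least $n$ times. Hence $T\vdash\neg\delta^{n^2}$, and so $T\vdash\neg\delta^n$ by Lemma~\ref{l:red}. In particular,
\[
T\vdash\f(x_1)\to(\f(x_2)\to\cdots\to(\f(x_n)\to\bot)\cdots).
\]
Now apply ($\exists$elim) and exchange $n$ times.
\end{proof}

Regard classical formulas as built from equations by $\wedge$, $\neg$ and $\exists$. Let $\f^*$ result from such a formula $\f$ by replacing $\neg$ with $\sneg$ throughout.

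\begin{lem}\label{l:transfer}
If $H$ classically refutes a sentence $\sigma$, then $Q\vdash\sneg\sigma^*$.
\end{lem}

\begin{proof}
Otherwise $Q\cup\{\sigma^*\}$ is consistent. Add countably many constants and go through all sentences $\tau$, adding $\tau$ to the theory whenever this preserves consistency. When the sentence added is $(\exists x)\f(x)$, add also $\f(c)$ for a constant $c$ not yet used. This last step preserves consistency: otherwise the theory so far would prove $\sneg\f(c)$, hence $\sneg\f(x)$, hence $\sneg(\exists x)\f(x)$, by Lemma~\ref{l:IL}.

The resulting theory $\Gamma$ is consistent. It proves exactly one of $\tau$ and $\sneg\tau$ for each sentence $\tau$, and it has witnesses for the existential sentences that it proves. Let $M$ be the classical structure of closed terms modulo provable equality. By induction on classical sentences,
\[
M\models\tau\quad\text{iff}\quad\Gamma\vdash\tau^*.
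\]
So $M\models\sigma$, and it is enough to show that $M\models H$.

Axiom $(Q1)$ holds by consistency, and $(Q2)$ and $(Q4)$--$(Q7)$ are immediate. For $(H3)$, suppose that $\Gamma\vdash s\cdot t=S(u)$. Then $\Gamma$ proves:\footnote{Multiplication by zero also drives the collapse found by Dunn (1979).}
\begin{center}
\begin{tabular}{ll@{\qquad}l}
(1) & $t=\num0\to s\cdot t=s\cdot\num0$ & (cong)\\
(2) & $t=\num0\to S(u)=\num0$ & (1), the supposition, $(Q6)$, (com), (trans)\\
(3) & $t\neq\num0$ & (2), $(Q1)$\\
(4) & $(\exists y)(t=S(y))$ & (3), $(Q3)$
\end{tabular}
\end{center}
Thus $t$ is a successor in $M$.
\end{proof}

\begin{prop}\label{p:suff}
If $(\mathrm{red}_n)$ is derivable in an extension \LL\ of \FL, then $Q$ is Rosser in \QL.
\end{prop}

\begin{proof}
By Lemma~\ref{l:red}, \LL\ contains $\LL_n$, so we may work in $\QL_n$. Let $\rho$ separate $X$ from $Y$ in $H$, and put $\f(x):=\sneg\sneg\rho^*(x)$. If $j\in X$, Lemma~\ref{l:transfer} applied to $\neg\rho(\num j)$ gives $Q\vdash\f(\num j)$. If $j\in Y$, it gives $Q\vdash\sneg\rho^*(\num j)$. Hence $Q\vdash\neg\neg(\sneg\rho^*(\num j))^n$, and this sentence is $\neg\f(\num j)$.
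\end{proof}

\section{Models built from the reals}\label{s:models}

The non-negative reals satisfy all axioms of $Q$ except $(Q3)$, and their theory is decidable (Tarski (1951)). We shall let large reals into a model of $Q$, but only to a degree less than $1$. Each passage to a predecessor lowers this degree, so that a non-integer has disappeared before it can reach the interval $(0,1)$.

Fix a non-trivial \FL-algebra $\mathbf A$ and a chain $C\subseteq A$ which contains $0$ and $1$ and whose elements satisfy $\neg\neg b=b$. Assume that $C$ is finite or $\mathbf A$ is complete. Let $C^+=C\setminus\{0\}$. For $b\in C$ define a real-valued function $e_b$ on $C^+$ by $e_b(c)=1$ if $c\leq b$, and $e_b(c)=0$ otherwise. Note that $e_be_c=e_{\min(b,c)}$.

Let $F$ be the set of finite linear combinations of the $e_b$ with non-negative real coefficients. With pointwise operations it is a commutative semiring with zero $e_0$ and unit $e_1$. We put $\num0=e_0$ and $S(x)=x+e_1$. For $x\in F$ and a real $r\geq0$, let $x[r]$ be the greatest $c\in C^+$ with $x(c)\geq r$, or $0$ if there is no such $c$. This is well defined, and
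\[
c\leq x[r]\quad\text{iff}\quad x(c)\geq r\qquad(c\in C^+).
\]
As with the fuzzy numbers of fuzzy set theory, $x[r]$ may be read as the degree to which $x$ is at least $r$. Identity is interpreted by the following meet, which has only finitely many distinct terms:
\[
E(x,y)=\bigwedge_{r>0}\bigl(x[r]\leftrightarrow y[r]\bigr).
\]

\begin{lem}\label{l:univ}
In each subalgebra of $F$, the identity axioms and all axioms of $Q^+$ other than $(Q3)$ are valid.
\end{lem}

\begin{proof}
Axioms (id), (com) and (trans) follow from the corresponding properties of $\leftrightarrow$. The equational axioms hold pointwise. For $(Q1)$, note that $S(x)[1]=1$ and $\num0[1]=0$. For $(Q2)$, note that $S(x)[r+1]=x[r]$.

For (cong), fix $u\in A$ and write $x\preceq y$ if $u\otimes x[r]\leq y[r]$ for all $r\geq0$. Then $u\leq E(x,y)$ iff $x\preceq y$ and $y\preceq x$. The relation $\preceq$ is reflexive, so it suffices to show that $x\preceq y$ and $x'\preceq y'$ imply $x\circ x'\preceq y\circ y'$, where $\circ$ is $+$ or $\cdot$.

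Let $c=(x\circ x')[r]$; we may assume that $c\neq0$. Put $s=x(c)$ and $s'=x'(c)$, so that $s\circ s'\geq r$. From $c\leq x[s]$ and $c\leq x'[s']$ we get
\[
u\otimes c\leq d:=\min(y[s],y'[s']).
\]
Either $d=0$ or $(y\circ y')(d)\geq s\circ s'\geq r$. In both cases $d\leq(y\circ y')[r]$.
\end{proof}

Suppose that for each $b\in C^+$ we are given a set $D_b$, equal to $\N$ or to $\N\cup[h,\infty)$ for some $h\geq1$, such that $D_b\subseteq D_c$ whenever $c\leq b$. Let $M(D)$ be the set of finite sums of elements $re_b$ with $b\in C^+$ and $r\in D_b$. Each $D_b$ is a semiring, so $M(D)$ is a subalgebra of $F$.

\begin{lem}\label{l:Q3}
Suppose that for each $b\in C^+$ there is $b'\in C$ with $b^2\leq b'\leq b$ such that either $b'=0$, or $r-1\in D_{b'}$ for all non-zero $r\in D_b$. Then $M(D)$ is a model of $Q^+$.
\end{lem}

\begin{proof}
Given $x\in M(D)$, we find $y\in M(D)$ with $\neg E(x,\num0)\leq E(x,S(y))$. This is trivial for $x=\num0$. Otherwise write $x=re_b+z$, where $r\in D_b$, $r\geq1$, $z\in M(D)$, and $b$ is the greatest index with a non-zero coefficient. Then $x[s]\leq b$ for all $s>0$, and $x[1]=b$. So $E(x,\num0)=\neg b$, and $\neg E(x,\num0)=b$.

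Let $y=(r-1)e_{b'}+z$, and compare $v=re_b$ with $w=e_1+(r-1)e_{b'}$. The pair $(v[s],w[s])$ is $(b,1)$ for $0<s\leq1$, is $(b,b')$ for $1<s\leq r$, and is $(0,0)$ for $s>r$. Since $b^2\leq b'\leq b$, we get $E(v,w)\geq b$. By (cong), $E(x,S(y))=E(v+z,w+z)\geq b$.
\end{proof}

The next lemma is where the absence of contraction is exploited: a formula can magnify a small discrepancy only a bounded number of times.

\begin{lem}\label{l:compare}
Let $M,M'$ be subalgebras of $F$, let $a\in A$, and let $\approx$ be a congruence of $F$ such that $x\approx x'$ implies $E(x,x')\geq a$. Suppose that each element of either subalgebra is congruent to an element of the other. If $\f$ contains at most $k$ occurrences of equations, and $\vec x$ in $M$ and $\vec x\,'$ in $M'$ are entrywise congruent, then
\[
a^{2k}\leq\|\f(\vec x)\|_M\leftrightarrow\|\f(\vec x\,')\|_{M'}.
\]
\end{lem}

\begin{proof}
We use induction on $\f$. For each term $t$ we have $t(\vec x)\approx t(\vec x\,')$, so the case of an equation follows by two uses of (trans). The constants are trivial. For each binary connective $*$, all \FL-algebras satisfy
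\[
(u\leftrightarrow u')\otimes(v\leftrightarrow v')\leq(u*v)\leftrightarrow(u'*v').
\]
For the quantifiers we suppress the parameters. Given $y'\in M'$, choose $y\in M$ with $y\approx y'$. Then
\[
a^{2k}\otimes\|(\forall y)\p\|_M\leq\|\p(y')\|_{M'}\qquad\text{and}\qquad a^{2k}\otimes\|\p(y')\|_{M'}\leq\|(\exists y)\p\|_M.
\]
Take the infimum, respectively the supremum, over $y'$, recalling that $\otimes$ distributes over suprema. The other two inequalities are symmetric.
\end{proof}

By a \emph{semialgebraic} set we mean one definable without parameters in the ordered field of reals. By Tarski (1951), this field has a decidable theory, and each semialgebraic subset of the line is a finite union of points and intervals.

\begin{lem}\label{l:tame}
Let $C_0\subseteq C^+$ be finite with $1\in C_0$, and let $h_b$ be rational for $b\in C_0$. Suppose that the sums $\sum_{b\in C_0}r_be_b$ with $r_b\in\N\cup[h_b,\infty)$ form a subalgebra $M'$ of $F$.
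\begin{enumerate}
\item[(1)] For each formula $\f(x)$, the value $\|\f(\num j)\|_{M'}$ is the same for all sufficiently large $j$.
\item[(2)] From a sentence $\sigma$ and the ordered list of the $h_b$ one can compute a propositional term in the elements of $C_0$ whose value is $\|\sigma\|_{M'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify each element of $M'$ with its tuple of coefficients. Each set $\N\cup[h_b,\infty)$ is the union of a finite set and a ray, so $M'$ is semialgebraic. Its operations are polynomial.

For each formula we compute a finite partition of the assignments into semialgebraic pieces, and for each piece a term giving the value of the formula on it. For $r>0$ we have $x[r]\in C_0\cup\{0\}$, and each condition $x[r]=b$ is semialgebraic in $x$ and $r$. For an equation $s=t$, partition according to the set of pairs $(s[r],t[r])$ which occur for $r>0$. For a connective, take a common refinement. For a quantifier, partition according to which of the old pieces are met as the quantified variable varies, and take the meet or join of their terms.

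This proves (2), since we can decide which pieces are empty. For (1), the reals $r$ for which $re_1$ lies in a given piece form a semialgebraic set, and one of these finitely many sets contains a ray.
\end{proof}

\section{Main result}\label{s:main}

\begin{thm}\label{t:main}
For every consistent extension \LL\ of \FL\ the following are equivalent, provability being taken in \QL:
\begin{enumerate}
\item[(a)] $(\mathrm{red}_n)$ is derivable in \LL\ for some $n$.
\item[(b)] $Q$ is Rosser.
\item[(c)] Every recursive set is representable in $Q$.
\item[(d)] Some formula separates two infinite sets in $Q^+$.
\end{enumerate}
If the propositional relation $\f\vdash_{\LL}\p$ is decidable, they are also equivalent to:
\begin{enumerate}
\item[(e)] $Q$ is weakly Rosser.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{p:suff} shows that (a) implies (b). Clearly (b) implies (c) and (e), and (c) implies (d). So assume that (a) fails.

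Fix $k\geq1$. Let $\mathbf A$ be the Lindenbaum algebra of the propositional theory $\{\neg p^{8k}\}$ in \LL, and let $a$ be the class of the variable $p$. This is an \LL-algebra, and since $(\mathrm{red}_{4k})$ is not derivable,
\[
a^{8k}=0\neq a^{4k}.
\]
Let $m$ be least with $a^m=0$, and put $b_i=\neg\neg a^i$ for $0\leq i\leq m$. Then
\[
1=b_0>b_1>\dots>b_m=0.
\]
Indeed, $b_i=b_{i+1}$ would give $a^{m-i-1}\leq\neg a^{i+1}=\neg a^i$, and so $a^{m-1}=0$. Let $C$ be this chain, and put
\[
D_{b_0}=\N,\qquad D_{b_i}=\N\cup[m-i,\infty)\quad(1\leq i<m).
\]
For $1\leq i<m$ we have $b_i^2\leq\neg\neg a^{2i}\leq b_{i+1}$. Thus Lemma~\ref{l:Q3} applies with $b_0'=b_0$ and $b_i'=b_{i+1}$ for $i\geq1$, and $M=M(D)$ is a model of $Q^+$.

Define $M'$ in the same way, except that $D_{b_0}$ is enlarged to $D_{b_1}$. This structure need not satisfy $(Q3)$, but it falls under Lemma~\ref{l:tame}. Let $x\approx x'$ mean that $x$ and $x'$ agree at $b_1,\dots,b_{m-1}$. This is a congruence of $F$. If $x\approx x'$, then for each $r$ the values $x[r]$ and $x'[r]$ are equal or both belong to $\{b_1,1\}$, so $E(x,x')\geq b_1\geq a$. Moreover $M\subseteq M'$, and each element of $M'$ is congruent to one of $M$, because $re_{b_0}\approx re_{b_1}$. So Lemma~\ref{l:compare} applies.

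Let $\sigma$ be a sentence with at most $k$ occurrences of equations. Then
\begin{equation}\label{e:test}
\begin{aligned}
Q^+\vdash\sigma\quad&\text{implies}\quad a^{2k}\leq\|\sigma\|_{M'},\\
Q^+\vdash\neg\sigma\quad&\text{implies}\quad a^{2k}\nleq\|\sigma\|_{M'}.
\end{aligned}
\end{equation}
The first line holds because $\|\sigma\|_M=1$. In the second, $\|\sigma\|_M=0$ gives $a^{2k}\otimes\|\sigma\|_{M'}=0$, whereas $a^{4k}\neq0$.

Given $\f(x)$, choose $k\geq1$ at least the number of occurrences of equations in it. By Lemma~\ref{l:tame}(1), the test in \eqref{e:test} has the same outcome for all but finitely many of the sentences $\f(\num j)$. Hence either only finitely many of them are provable or only finitely many are refutable. Thus (d) fails.

Finally, suppose that $\f\vdash_{\LL}\p$ is decidable. Given $\sigma$, we can compute a suitable $k$, then $m$, and then, by Lemma~\ref{l:tame}(2), a formula $\tau(p)$ whose class is $\|\sigma\|_{M'}$. The test in \eqref{e:test} asks whether $\neg p^{8k}\vdash_{\LL}p^{2k}\to\tau(p)$, which we can decide. So some recursive set contains all provable sentences and no refutable ones. As there are recursively inseparable r.e.\ sets, (e) fails.
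\end{proof}

\begin{cor}\label{c:dich}
Let \LL\ be a consistent extension of \FL. If \LL\ has $(\mathrm{red}_n)$ for some $n$, then $Q$ is essentially undecidable in \QL. Otherwise every set representable in $Q^+$ is finite or cofinite.
\end{cor}

The first alternative covers all logics proving $\neg(\f\wedge\neg\f)$, such as intuitionistic, G\"odel and product logic; here $n=1$. It also covers all logics proving $\f^n\to\f^{n+1}$, such as the finite-valued \L ukasiewicz logics and nilpotent minimum logic. No assumption of excluded middle for identity is needed in any of them. The second alternative covers every extension contained in \Luk, including MTL and H\'ajek's BL, since the value $1-\frac1{2n}$ refutes $(\mathrm{red}_n)$. Among the axiomatic extensions of BL there are no further examples.

\begin{cor}
Let \LL\ be a consistent axiomatic extension of {\rm BL}. Then $Q$ is Rosser in \QL\ iff some theorem of \LL\ is not a theorem of \Luk.
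\end{cor}

\begin{proof}
One direction was just noted. For the other, suppose that each $(\mathrm{red}_n)$ fails. Since \LL-algebras are subdirect products of \LL-chains (H\'ajek (1998)), for each $n\geq2$ there is an \LL-chain with an element $a$ such that $a^{2n}=0\neq a^n$. Its non-nilpotent elements form a maximal filter. The quotient is a simple BL-chain, and so is isomorphic to a subalgebra of $[0,1]_{\Luk}$ (see Turunen (1999)).

The image of $a$ is less than $1$. The image of $a^{n-1}$ is not $0$, since otherwise $\neg a^{n-1}$ would be non-nilpotent, hence above $a$, giving $a^n=0$. So the subalgebra comes within $1/(n-1)$ of every point of $[0,1]$. The theorems of \LL\ hold in all these subalgebras, and by continuity they hold in $[0,1]_{\Luk}$.
\end{proof}

In the proof of Theorem~\ref{t:main} the model depends on the length of the formula. Over $[0,1]_{\Luk}$ one model serves for all formulas.

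\begin{thm}\label{t:luk}
$Q^+$ has a model $M$ over $[0,1]_{\Luk}$ such that $\|\sigma\|_M$ is a computable real, uniformly in the sentence $\sigma$. Consequently $Q^+$ has a consistent r.e.\ extension in \L ukasiewicz logic whose models over $[0,1]_{\Luk}$ exist and agree on the value of every sentence.
\end{thm}

\begin{proof}
Take $C=[0,1]$, $D_1=\N$, and $D_b=\N\cup[\frac1{1-b},\infty)$ for $0<b<1$. Put $b'=b\otimes b$. If $b\leq\frac12$ then $b'=0$, and if $b=1$ then $b'=1$. If $\frac12<b<1$, then $h=\frac1{1-b}>2$ and $\frac1{1-b'}=\frac h2\leq h-1$. By Lemma~\ref{l:Q3}, $M=M(D)$ is a model of $Q^+$.

For $m\geq2$, let $M_m$ be the subalgebra of $F$ consisting of the sums $\sum_{i=1}^mr_ie_{i/m}$ with $r_i\in D_{i/m}$ for $i<m$ and $r_m\in D_{1-1/m}$. By Lemma~\ref{l:tame}(2), $\|\sigma\|_{M_m}$ is a rational number computable from $\sigma$ and $m$.

Let $x\approx x'$ mean agreement at $\frac1m,\dots,\frac{m-1}m$. This implies $|x[r]-x'[r]|\leq\frac1m$ for all $r$, and so $E(x,x')\geq1-\frac1m$. Since $re_b\approx re_{\lfloor mb\rfloor/m}$, each element of $M$ is congruent to one of $M_m$. Since $re_1\approx re_{1-1/m}$, the converse holds too. If $\sigma$ has $k$ occurrences of equations, Lemma~\ref{l:compare} gives
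\[
\bigl|\,\|\sigma\|_M-\|\sigma\|_{M_m}\bigr|\leq 2k/m .
\]

For the last claim, enumerate for each $\sigma$ closed rational intervals $J\subseteq[0,1]$ which contain $\|\sigma\|_M$ and whose lengths tend to $0$. By McNaughton (1951) there is a formula $\chi_J(p)$ with value $1$ exactly on $J$, and one can be found by search. Add all the sentences $\chi_J(\sigma)$ to $Q^+$.
\end{proof}

\begin{remark}
The function $1-E$ is a metric on $M$, and the operations are non-expansive in each argument. Uniform computability of values is what decidability of a complete theory means in continuous logic (Ben Yaacov and Pedersen (2010)). In that sense $Q$ has a complete decidable extension. By contrast, the continuous theory of the affine consequences of Peano arithmetic represents all recursive sets (Bagheri (2025), where ``affine'' refers to real-linear connectives).
\end{remark}

\section{A complete and decidable extension of $Q$}\label{s:complete}

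We now refute essential undecidability in its literal sense. Let RWK be \FL\ with the axioms $\neg\neg\f\to\f$ and $\f\wedge(\p\vee\chi)\to(\f\wedge\p)\vee(\f\wedge\chi)$. Its first-order version may also include the axiom of constant domains, $(\forall x)(\chi\vee\f)\to\chi\vee(\forall x)\f$, where $x$ is not free in $\chi$.

Let $\Fin$ be the set of finite subsets of $\N$. For $U\subseteq\Fin$ put
\[
U^\perp=\{X\in\Fin\mid X\cap Y\neq\emptyset\text{ for all }Y\in U\},
\]
and call $U$ \emph{closed} if $U=U^{\perp\perp}$. The closed sets form a complete \FL-algebra $\mathbf B$ with an involutive negation.\footnote{This is an instance of the phase semantics of Girard (1987). The monoid is $\Fin\cup\{*\}$, where $*$ is absorbing and the product of two sets is their union if they are disjoint and $*$ otherwise. The pole is $\{*\}$. Every fact contains $*$, which we omit. The unit fact is the greatest one and the pole is the least, so weakening holds. The operation $\perp$ is the blocker operation studied by Edmonds and Fulkerson (1970).} In it $0=\emptyset$, $1=\Fin$, $\neg U=U^\perp$, meets are intersections, $\bigvee U_i=(\bigcup U_i)^{\perp\perp}$, $U\otimes V=\neg(U\to\neg V)$, and
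\begin{equation}\label{e:imp}
U\to V=\{X\mid X\cup Y\in V\text{ for all }Y\in U\text{ disjoint from }X\}.
\end{equation}

Finite joins are unions. Indeed, if $U,V$ are closed and $X\notin U\cup V$, there are $Y\in U^\perp$ and $Z\in V^\perp$ disjoint from $X$. Then $Y\cup Z\in(U\cup V)^\perp$, so $X\notin(U\cup V)^{\perp\perp}$. Hence $\mathbf B$ validates distribution and the axiom of constant domains.

Let $K$ be the set of pairs $(r,F)$ with $r\in\{0\}\cup[1,\infty)$ and $F\in\Fin$. Define
\begin{gather*}
\num0=(0,\emptyset),\qquad S(r,F)=(r+1,F),\qquad(r,F)+(s,G)=(r+s,F\cup G),\\
(r,F)\cdot(s,G)=\begin{cases}(rs,F\cup G)&\text{if }s>0,\\(0,G)&\text{if }s=0.\end{cases}
\end{gather*}
One may think of the members of $F$ as tokens, each of which can be spent once to raise the number $r$ at will. Accordingly, for $X\in\Fin$ we put
\[
(r,F)\preceq_X(s,G)\quad\text{iff}\quad X\cap G\neq\emptyset,\ \text{ or }\ r\leq s\text{ and }F\subseteq G\cup X,
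\]
and $E(x,y)=\{X\mid x\preceq_Xy\text{ and }y\preceq_Xx\}$.

The set $U=E((r,F),(s,G))$ is closed. For it is upward closed, and membership of $X$ depends only on $X\cap W$, where $W=F\cup G$. So if $X\notin U$, then $W\setminus X$ meets every member of $U$ and misses $X$. Thus $K$ is a structure over $\mathbf B$.

\begin{lem}\label{l:K}
The identity axioms and the axioms of $Q$ are valid in $K$.
\end{lem}

\begin{proof}
Axioms (id) and (com) are immediate, and $(Q4)$--$(Q7)$ hold as equalities between pairs. Axiom $(Q1)$ holds because $S(x)\preceq_X\num0$ is always false, and $(Q2)$ because $S(x)\preceq_XS(y)$ iff $x\preceq_Xy$.

\smallskip
(trans): By \eqref{e:imp} it suffices to show that, for disjoint $X$ and $Y$,
\[
(r,F)\preceq_X(s,G)\preceq_Y(t,J)\quad\text{implies}\quad(r,F)\preceq_{X\cup Y}(t,J).
\]
Suppose that $X\cup Y$ misses $J$. Then $s\leq t$ and $G\subseteq J\cup Y$. Hence $X$ misses $G$, so $r\leq s\leq t$ and $F\subseteq G\cup X\subseteq J\cup X\cup Y$.

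\smallskip
(cong): Since $\preceq_X$ is reflexive and $S(x)=x+\num1$, it suffices to show that $\preceq_X$ is compatible with $+$ and $\cdot$. Let $x_i=(r_i,F_i)\preceq_Xy_i=(s_i,G_i)$ for $i=1,2$. If $X$ misses $G_1\cup G_2$, then $r_i\leq s_i$ and $F_i\subseteq G_i\cup X$ for both $i$. This settles addition.

For multiplication, suppose that $X$ misses the second component of $y_1\cdot y_2$. Then it misses $G_2$, so $r_2\leq s_2$ and $F_2\subseteq G_2\cup X$. If $r_2=0$, then $x_1\cdot x_2=(0,F_2)$ and we are done. Otherwise $s_2>0$, so $X$ also misses $G_1$, and we conclude as for addition.

\smallskip
$(Q3)$: Let $x=(r,F)$ and $y_i=(0,\{i\})$, so that $S(y_i)=(1,\{i\})$. For $i\in X$,
\[
X\in E(x,S(y_i))\quad\text{iff}\quad X\cap F\neq\emptyset\text{ or }r\geq1.
\]
If $r\geq1$, then $\bigcup_iE(x,S(y_i))$ contains all singletons. No finite set meets them all, so $(\exists y)(x=S(y))$ has value $\emptyset^\perp=1$. If $r=0$, then $F\in E(x,\num0)$. So every $X\in\neg E(x,\num0)$ meets $F$, and belongs to $E(x,S(y_i))$ for any $i\in X$.
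\end{proof}

\begin{thm}\label{t:complete}
In first-order {\rm RWK}, and in every weaker logic, $Q$ has a consistent, complete and decidable extension. In particular, $Q$ is not essentially undecidable in these logics.
\end{thm}

\begin{proof}
Let $T$ be the set of formulas valid in $K$. It contains $Q$, omits $\bot$, and is closed under consequence in all the logics in question.

A permutation $\pi$ of $\N$ induces automorphisms of $\mathbf B$ and of the algebra $K$, and $E(\pi x,\pi y)=\pi E(x,y)$. Hence the value $U$ of a sentence is invariant under all permutations. Suppose that $U$ has a member $X$. Every finite set is disjoint from some $\pi X$, so $U^\perp=\emptyset$ and $U=\Fin$. Thus every sentence has value $0$ or $1$, and $T$ is complete.

Consider the classical two-sorted structure consisting of the ordered field of reals and, unrelated to it, $(\Fin,\subseteq)$. The first sort has a decidable theory by Tarski (1951), and the second by B\"uchi (1960). So the two-sorted structure has a decidable theory (Feferman and Vaught (1959)). For each formula $\f$ we can compute a formula defining in this structure the relation
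\[
X\in\|\f((r_1,F_1),\dots,(r_l,F_l))\|_K .
\]
For equations, use the definitions of the operations and of $E$. For $\to$, use \eqref{e:imp}. The cases of $\bot$, $\wedge$ and $\forall$ are classical, and the remaining connectives and $\exists$ are definable from these in $\mathbf B$. A formula belongs to $T$ iff the universal closure of its translation is true, so $T$ is decidable.
\end{proof}

\begin{remark}
The theorem applies to \FL, to linear logic without exponentials, to the relevant logics B, TW and RW, and to both propositional logics of Badia et al.\ (2020), always with the identity axioms of Section~\ref{s:logic}. The sentences of $T$ obey classical propositional logic; contraction fails only for formulas with free variables. Of course $T$ proves some falsehoods, such as $(\exists x)(x\cdot x=\num2)$. Any decidable extension must do so, since $Q$ proves the solvability of every solvable equation.
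\end{remark}

The theorem cannot be improved by adding a structural rule. The simple structural rules of the sequent calculus correspond to axioms $p_1\otimes\dots\otimes p_n\to\mu_1\vee\dots\vee\mu_l$, where the $p_i$ are distinct variables and each $\mu_j$ is a fusion of some of them, with repetitions allowed. Call such an axiom \emph{proper} if it is not a theorem of \FL. Examples are contraction and the theorem $p\otimes q\to p^2\vee q^2$ of MTL.

\begin{prop}\label{p:optimal}
If an extension \LL\ of \FL\ proves a proper axiom of this form, then $Q$ has no consistent complete extension in \QL\ whose set of consequences is r.e.
\end{prop}

\begin{proof}
Each $\mu_j$ contains some variable twice, since otherwise the axiom follows by weakening. As \FL\ proves $\neg(p\wedge\neg p)^2$, substitution shows that \LL\ proves
\[
\neg\bigl((p_1\wedge\neg p_1)\otimes\dots\otimes(p_n\wedge\neg p_n)\bigr).
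\]
Let $T\supseteq Q$ be consistent and complete. For any formula $\f$, let $\sigma$ be the existential closure of $\f\wedge\neg\f$. Substituting copies of $\f$ with disjoint sets of variables for the $p_i$ and using ($\exists$elim), we get $\vdash\neg\sigma^n$. So $T\nvdash\sigma$, whence $T\vdash\neg\sigma$ and $T\vdash\neg(\f\wedge\neg\f)$.

Thus $T$ keeps the same consequences when the axiom $\neg(p\wedge\neg p)$ is added to \LL. The resulting logic has $(\mathrm{red}_1)$, so $T$ is undecidable by Corollary~\ref{c:dich}. Being consistent and complete, it cannot have an r.e.\ set of consequences.
\end{proof}

\section{Concluding remarks}

Above \FL, the amount of propositional logic needed to make $Q$ a Rosser theory is reductio for one fixed power, and with any less $Q$ represents no set that is both infinite and coinfinite. So the classical assumptions about identity in the earlier contraction-free results cannot simply be deleted. This applies to H\'ajek's relational theory too. Once its assumption of crisp identity is dropped, its axioms follow from $Q$ if $A(x,y,z)$, $M(x,y,z)$ and $x\leq y$ are read as $x+y=z$, $x\cdot y=z$ and $(\exists z)(z+x=y)$.

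Our negative results concern the usual axioms of $Q$. They do not extend to the variant with $x=\num0\vee(\exists y)(x=S(y))$ in place of $(Q3)$, which implies an instance of excluded middle, nor to theories with induction.

Theorem~\ref{t:main} classifies the Rosser property completely. Essential undecidability in the literal sense is settled here positively for all logics with some $(\mathrm{red}_n)$, and negatively for all logics below RWK. We have not settled it for the remaining logics, of which \Luk\ is the most interesting. There Theorem~\ref{t:luk} computes truth values to any precision, but it does not decide whether a value is exactly $1$. If $Q$ is essentially undecidable in \L ukasiewicz logic, then by Theorem~\ref{t:main} the reason is not the one found by Rosser and Kleene.

\section*{References}
\begingroup\small
\begin{list}{}{\setlength\leftmargin{1.5em}\setlength\itemindent{-1.5em}\setlength\itemsep{0pt}\setlength\parsep{1pt}}
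\item Badia, G., Cintula, P., H\'ajek, P., \& Tedder, A. (2020). How much propositional logic suffices for Rosser's essential undecidability theorem? \emph{The Review of Symbolic Logic}. arXiv:2006.12275.
\item Bagheri, S.-M. (2025). On models of affine arithmetic. arXiv:2508.18266.
\item Beklemishev, L., \& Shamkanov, D. (2016). Some abstract versions of G\"odel's second incompleteness theorem based on non-classical logics. arXiv:1602.05728.
\item Ben Yaacov, I., \& Pedersen, A. P. (2010). A proof of completeness for continuous first-order logic. \emph{The Journal of Symbolic Logic}, 75, 168--190.
\item B\"uchi, J. R. (1960). Weak second-order arithmetic and finite automata. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 6, 66--92.
\item Dunn, J. M. (1979). Relevant Robinson's arithmetic. \emph{Studia Logica}, 38, 407--418.
\item Edmonds, J., \& Fulkerson, D. R. (1970). Bottleneck extrema. \emph{Journal of Combinatorial Theory}, 8, 299--306.
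\item Feferman, S., \& Vaught, R. L. (1959). The first order properties of products of algebraic systems. \emph{Fundamenta Mathematicae}, 47, 57--103.
\item Galatos, N., Jipsen, P., Kowalski, T., \& Ono, H. (2007). \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier.
\item Ghosh, S. (2024). \emph{An Exploration of Contraction Free Arithmetic}. MSc thesis, Universiteit van Amsterdam.
\item Girard, J.-Y. (1987). Linear logic. \emph{Theoretical Computer Science}, 50, 1--101.
\item H\'ajek, P. (1998). \emph{Metamathematics of Fuzzy Logic}. Kluwer.
\item H\'ajek, P. (2007). Mathematical fuzzy logic and natural numbers. \emph{Fundamenta Informaticae}, 81, 155--163.
\item H\'ajek, P. (2011). Towards metamathematics of weak arithmetics over fuzzy logic. \emph{Logic Journal of the IGPL}, 19, 467--475.
\item Kleene, S. C. (1950). A symmetric form of G\"odel's theorem. \emph{Indagationes Mathematicae}, 12, 244--246.
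\item Kleene, S. C. (1952). \emph{Introduction to Metamathematics}. North-Holland.
\item L\'avi\v cka, T., \& P\v renosil, A. (2021). Semisimplicity, Glivenko theorems, and the excluded middle. arXiv:2101.03528.
\item Matiyasevich, Y. (1993). \emph{Hilbert's Tenth Problem}. MIT Press.
\item McNaughton, R. (1951). A theorem about infinite-valued sentential logic. \emph{The Journal of Symbolic Logic}, 16, 1--13.
\item Nelson, E. (1986). \emph{Predicative Arithmetic}. Princeton University Press.
\item Raftery, J. G. (2013). Inconsistency lemmas in algebraic logic. \emph{Mathematical Logic Quarterly}, 59, 393--406.
\item Restall, G. (1994). \emph{On Logics Without Contraction}. PhD thesis, University of Queensland.
\item Rosser, J. B. (1936). Extensions of some theorems of G\"odel and Church. \emph{The Journal of Symbolic Logic}, 1, 87--91.
\item Smullyan, R. M. (1961). \emph{Theory of Formal Systems}. Princeton University Press.
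\item Tarski, A. (1951). \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press.
\item Tarski, A., Mostowski, A., \& Robinson, R. M. (1953). \emph{Undecidable Theories}. North-Holland.
\item Turunen, E. (1999). BL-algebras of basic fuzzy logic. \emph{Mathware \& Soft Computing}, 6, 49--61.
\end{list}
\endgroup

\end{document}
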